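\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\underline u}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{Non-uniqueness for all bounded data and the sharp existence threshold for a critical heat equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu-\Delta u=f(u)$ in planar domains. For nonlinearities of Trudinger--Moser type, non-uniqueness is known when the initial datum is a singular stationary solution. We show that no singularity of the datum is needed. If $f(s)/s$ is eventually positive and non-decreasing and $f$ is not bounded by any exponential, then every datum with a regular solution, in particular every bounded datum, has infinitely many mild solutions which are unbounded in every disc at every positive time. The growth condition is optimal. For the model problem of Ioku, Ruf and Terraneo we prove moreover that: a) uniqueness in their Orlicz ball of radius $\lambda$ holds if and only if $\lambda<1$; b) existence and non-existence are separated by a profile which lies strictly above the singular stationary solution, with a sharp constant.
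\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. This paper is about the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_tu-\Delta u=f(u)&&\text{in }\Omega,\ t>0,\\
&u=0&&\text{on }\partial\Omega,\ t>0,\\
&u(0)=u_0&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
When $f$ is locally Lipschitz, a bounded datum has exactly one bounded solution for a short time. Once unbounded functions are admitted, both existence and uniqueness depend on the growth of $f$. Ioku, Ruf and Terraneo \cite{IRT} examined this for the even, convex $C^1$ function
\begin{equation}\label{model}
f(s)=\begin{cases}|s|^{-3}e^{s^2},&|s|>\beta,\\ \alpha s^2,&|s|\le\beta,\end{cases}
\qquad \beta=\sqrt{5/2},\quad \alpha=\beta^{-5}e^{\beta^2}.
\end{equation}
On a certain disc $B_\rho$ they found a stationary solution $\widetilde u$ equal to $\sqrt{-2\log|x|}$ near the origin. For $u_0=\mu\widetilde u$ they proved well-posedness in Orlicz balls of radius less than $1$ if $\mu<1$, the existence of two solutions if $\mu=1$, and non-existence if $\mu>1$. Non-uniqueness was obtained independently for another nonlinearity in \cite{IKNW}, and later for a wide class in \cite{FIRT}. In all three works the datum with two solutions is a singular stationary solution.

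We show that non-uniqueness is a property of the nonlinearity and not of the datum. We also locate the border of existence, which is not $\widetilde u$.

\medskip\noindent{\bf Theorem A.} {\it Let $f$ be locally Lipschitz, with $f(s)/s$ positive and non-decreasing for large $s$.

\smallskip\noindent
1) {\rm(non-uniqueness)} Let $u_0$ be any bounded datum. Among the mild solutions which are bounded below and satisfy $f(u)\in C([0,T];L^1)$, uniqueness holds if and only if $f$ grows at most exponentially.

\smallskip\noindent
2) {\rm(critical radius)} For the model \eqref{model} and $u_0=\mu\widetilde u$, $0\le\mu<1$, the Orlicz ball of radius exactly $1$ contains infinitely many solutions.

\smallskip\noindent
3) {\rm(existence and non-existence)} For the model \eqref{model} there is $k^*\in\R$ with the following property. If $u_0\ge0$ is radially non-increasing and
\[
u_0^2=\widetilde u^{\,2}+2\log\widetilde u+k+o(1)\quad\text{as }x\to0,
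\]
then there are infinitely many non-negative local solutions if $k<k^*$, and none if $k>k^*$.}

\medskip
Section 2 reviews earlier work and gives the precise statements, Theorems \ref{T1} and \ref{T2}.

Section 3 collects facts on the heat kernel and on self-similar solutions, and defines the notions of solution.

Section 4 contains the main construction. It produces small stationary supersolutions for which the nonlinear term supplies a fixed fraction of the total source.

Section 5 proves the uniqueness statements.

Section 6 proves existence and non-uniqueness. The functions of Section 4 are inserted into a supersolution again and again, until it becomes a solution.

Section 7 proves non-existence by a rescaling which leads to $\partial_tw-\Delta w=e^w$.

\section{Background and main results}

\subsection{Polynomial nonlinearities}
For $f(s)=|s|^{p-1}s$ in dimension $N$, the local theory in Lebesgue spaces is due to Weissler \cite{W} and Brezis--Cazenave \cite{BC}. At $p=N/(N-2)$, Ni--Sacks \cite{NS} and Terraneo \cite{Te} showed that uniqueness fails in $C([0,T];L^p)$. Matos--Terraneo \cite{MT} extended this to arbitrary data, and Takahashi \cite{Ta} constructed solutions with moving singularities. For the same exponent, Pacard \cite{Pa} built stationary solutions with large singular sets. Solutions of a different kind, singular only at $t=0$, were found by Haraux--Weissler \cite{HW}, and by Torebek \cite{To} for $p=1+2/N$ and every bounded datum. For a range of $p>N/(N-2)$, Souplet--Weissler \cite{SW} proved existence for data slightly above the singular stationary solution. For general nonlinearities in higher dimensions see \cite{HM1,HM2}.

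\subsection{Exponential nonlinearities in two dimensions}
For Trudinger--Moser growth, uniqueness holds in $C([0,T];H^1(\R^2))$, see \cite{IJMS}. The most general planar non-uniqueness theorem for such nonlinearities that we know is that of Fujishima, Ioku, Ruf and Terraneo \cite{FIRT}. Under asymptotic conditions on
\[
F(s)=\int_s^\infty\frac{d\eta}{f(\eta)},
\]
satisfied for instance by $s^re^{s^q}$ ($q>1$) and $e^{e^s}$, it gives two mild solutions for one singular datum on one disc. In the elliptic theory, exponential growth is known to be the borderline for regularity and for isolated singularities, by Brezis--Merle \cite{BM} and Dhanya--Giacomoni--Prashanth \cite{DGP}.

Fujishima--Ioku \cite{FI} expressed solvability through the integrability of $1/F(u_0)$. Forward self-similar solutions govern the decay needed for {\it global} existence, as shown by Naito \cite{Na} for powers and by Fujishima \cite{Fu} for $e^u$. In \cite{FI2} they are transferred to general $f$, with different constants for global existence and for blow-up.

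\subsection{Main results}
We use the conditions
\begin{itemize}
\item[(f1)] $f:\R\to\R$ is locally Lipschitz, and $f(s)/s$ is positive and non-decreasing on $[s_0,\infty)$ for some $s_0>0$;
\item[(f2)] $\displaystyle\limsup_{s\to\infty}s^{-1}\log f(s)=\infty$.
\end{itemize}
Let $X=\{g\in C([0,T];L^1(\Omega)):g(0)=0\}$, with $\|g\|_X=\sup_t\|g(t)\|_{L^1}$. Mild and regular solutions are defined in Section \ref{defs}.

\begin{theorem}\label{T1}
Assume {\rm(f1)}.

\smallskip\noindent
1) {\rm(uniqueness)} Suppose that {\rm(f2)} fails and $u_0\in L^\infty(\Omega)$. Then every mild solution which is bounded below and has $f(u)\in C([0,T];L^1)$ is bounded. There is at most one such solution.

\smallskip\noindent
2) {\rm(non-uniqueness)} Suppose that {\rm(f2)} holds, and let $\uu$ be a regular solution on $[0,T]$ with datum $u_0\in L^1(\Omega)$. For every $\ve>0$ there is a mild solution $u>\uu$ on $[0,T]$ with the same datum such that:
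\begin{itemize}
\item[\rm(i)] $u-\uu$ and $f(u)-f(\uu)$ belong to $X$ and have norm at most $\ve$;
\item[\rm(ii)] for every $t\in(0,T]$, $u(t)$ is essentially unbounded in every disc contained in $\Omega$.
\end{itemize}
In particular there are infinitely many mild solutions.
\end{theorem}

Now let $f$ be the model \eqref{model} and $\Omega=B_\rho$. As in \cite{IRT}, put $\gamma=\int_{B_\rho}f(\widetilde u)\,dx<\infty$ and
\[
\|u\|_{L^f_\gamma}=\inf\Big\{\lambda>0:\int_{B_\rho}f(u/\lambda)\,dx\le\gamma\Big\}.
\]
This is a norm on $\exp L^2(B_\rho)$. Let $M_{T,\lambda}$ be the set of measurable functions on $(0,T)\times B_\rho$ with $\sup_t\|u(t)\|_{L^f_\gamma}\le\lambda$. We write $u_0^\sharp$ for the Schwarz symmetrization of $|u_0|$. For $\xi\in\R$ let $\varphi_\xi$ solve
\begin{equation}\label{ode}
\varphi''+\Big(\frac1r+\frac r2\Big)\varphi'+1+e^\varphi=0,\qquad\varphi(0)=\xi,\quad\varphi'(0)=0,
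\end{equation}
and define
\[
\Lambda_\xi=\lim_{r\to\infty}r^2e^{\varphi_\xi(r)},\qquad\Lambda^*=\sup_{\xi\in\R}\Lambda_\xi .
\]
We shall see that $0<\Lambda^*\le4$.

\begin{theorem}\label{T2}
Let $f$ be given by \eqref{model} and $\Omega=B_\rho$.

\smallskip\noindent
1) {\rm(existence)} If
\begin{equation}\label{sub}
\limsup_{x\to0}\frac{|x|^2}{F(u_0^\sharp(x))}<\Lambda^*,
\end{equation}
then \eqref{P} has a regular solution $\uu$ for some $T>0$, and $\|\uu(t)-e^{t\Delta}u_0\|_{L^\infty}\to0$ as $t\to0$. In particular $\uu$ is $\exp L^2$-classical.

\smallskip\noindent
2) {\rm(uniqueness and non-uniqueness)} Assume \eqref{sub} and let $\lambda>\|u_0\|_{L^f_\gamma}$. For all small $T$, the set $M_{T,\lambda}$ contains exactly one mild solution if $\lambda<1$, and infinitely many if $\lambda\ge1$.

\smallskip\noindent
3) {\rm(non-existence)} If $u_0\ge0$ and
\[
\liminf_{x\to0}\frac{|x|^2}{F(u_0(x))}>\Lambda^*,
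\]
then for no $T>0$ is there a non-negative mild or $\exp L^2$-classical solution.
\end{theorem}

\begin{remark}\rm
a) For the model, $F(s)=\frac12(s^2+1)e^{-s^2}$ when $s\ge\beta$. Hence $|x|^2/F(\mu\widetilde u)$ tends to $0$ for $\mu\le1$ and to $\infty$ for $\mu>1$. So \cite[Theorem 2.1]{IRT} concerns the two extreme values of this limit. For the data in Theorem A.3) the limit is $2e^k$, which gives $k^*=\log(\Lambda^*/2)$. We do not treat the case where the limit equals $\Lambda^*$.

b) If $u_0^\sharp\le\mu\widetilde u$, then $\|u_0\|_{L^f_\gamma}\le\mu$. Thus the restriction to radii less than $1$ in \cite[Theorem 2.1.1)]{IRT} is necessary for each of the data considered there, including $u_0=0$.

c) A bounded datum has a bounded regular solution $\uu$ for small $T$, and $f(\uu)\in C([0,T];L^1)$. The two parts of Theorem \ref{T1} then refer to the same class, and give Theorem A.1).

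d) The nonlinearities of \cite{IRT,IKNW,FIRT} satisfy (f1) and (f2), and so does any locally Lipschitz $f$ equal to $e^{s\log\log s}$ for large $s$. No upper bound on the growth is required. By (i) and \eqref{LpLq} below, $u-\uu\in C([0,T];L^p)$ for all $p<\infty$, which is the continuity required of mild solutions in \cite{FIRT}.
\end{remark}

\begin{remark}\rm
Removing a defect by successive small perturbations is the scheme of convex integration \cite{DS}. Concentrated perturbations were used in \cite{BV,MS}, and a semilinear wave equation is treated in \cite{QZ}. Our iteration is monotone and keeps the sign of the defect. The new ingredients are the building blocks of Section 4 and their insertion in Lemma \ref{box}. The proof of Theorem \ref{T1}.1) is a parabolic form of the argument of \cite{BM}, and uniqueness for $\lambda<1$ is essentially that of \cite{IRT}. The supersolution in Section \ref{exist} uses the transformation of \cite{FI,FI2}.
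\end{remark}

\section{Preliminary results}

\subsection{Heat kernel and rearrangements}
We write $e^{t\Delta}$ for the Dirichlet heat semigroup and $\Gamma_t$ for the Gauss kernel of $\R^2$. For $g\ge0$ we have $0\le e^{t\Delta}g\le\Gamma_t*g$, and so
\begin{equation}\label{LpLq}
\|e^{t\Delta}g\|_{L^q}\le t^{-(1/p-1/q)}\|g\|_{L^p},\qquad1\le p\le q\le\infty .
\end{equation}

\begin{lemma}[{\cite[Lemma 3.2 and Section 7]{IRT}}]\label{known}
Let $f$ be the model and $\Omega=B_\rho$.

\noindent{\rm a)} $\|e^{t\Delta}g\|_{L^f_\gamma}\le\|g\|_{L^f_\gamma}$.

\noindent{\rm b)} Let $u_0$ and $u$ be measurable with values in $[0,\infty]$. If $u$ is finite a.e.\ and
\begin{equation}\label{ineq}
u(t)\ge e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds\quad\text{a.e.\ in }(0,T)\times B_\rho,
\end{equation}
then $e^{t\Delta}u_0\le F^{-1}(t)$ for $0<t\le T$.

\noindent{\rm c)} Non-negative $\exp L^2$-classical solutions satisfy \eqref{ineq}.
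\end{lemma}

Let $g\ge0$ on $B_\rho$, extended by zero, and let $h\ge0$ be radially non-increasing on $\R^2$. Write $g\prec h$ if $\int_Eg\le\int_{E^\sharp}h$ for all $E$ of finite measure, where $E^\sharp$ is the centred disc of the same area. This relation is preserved by sums and integrals, and implies $\|g\|_{L^\infty}\le\|h\|_{L^\infty}$.

\begin{lemma}\label{rearr}
If $g\prec h$, then $e^{t\Delta}g\prec\Gamma_t*h$, and $f(g)\prec f(h)$ for the model $f$.
\end{lemma}
\pf{Proof} By the Riesz rearrangement inequality, $\int_E\Gamma_t*g\le\int g^\sharp\,(\Gamma_t*\one_{E^\sharp})$. The last factor is a positive superposition of indicators of centred discs, so the integral does not decrease when $g^\sharp$ is replaced by $h$. Next, testing $g\prec h$ on $E\cap\{g>c\}$ gives $(g-c)_+\prec(h-c)_+$. On $[0,\infty)$, $f$ is a positive superposition of the functions $(\cdot-c)_+$, $c\ge0$.\qed

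\subsection{Self-similar solutions}
The integrated form of \eqref{ode} is
\begin{equation}\label{odeint}
-r\varphi'(r)=e^{-r^2/4}\int_0^rse^{s^2/4}\big(1+e^{\varphi(s)}\big)\,ds .
\end{equation}
The next lemma is known (see \cite{Fu,FI2}); a short proof is in the Appendix.

\begin{lemma}\label{ss}
The limit $\Lambda_\xi$ exists in $(0,\infty)$. The function $\omega(t,x)=\varphi_\xi(|x|/\sqrt t)-\log t$ solves $\partial_t\omega-\Delta\omega=e^\omega$ and satisfies
\[
\frac{c}{t+|x|^2}\le e^{\omega}\le\frac C{t+|x|^2},\qquad|\nabla\omega|\le\frac C{|x|},\qquad\omega(0+,x)=\log\frac{\Lambda_\xi}{|x|^2},
\]
with positive constants depending on $\xi$.
\end{lemma}

For the model $f$ put $\Phi(w)=F^{-1}(e^{-w})$, $w\in\R$. Then $\Phi'=f(\Phi)e^{-w}$. For $w\ge w_\beta:=-\log F(\beta)$ this equals $(\Phi^2+1)/(2\Phi^3)$. Hence $\Phi$ is increasing, it is concave on $[w_\beta,\infty)$, and
\begin{equation}\label{Phi}
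\Phi(w)\sim\sqrt w,\qquad\Phi'(w)\sim\frac1{2\sqrt w}\qquad(w\to\infty).
\end{equation}

\subsection{Mild and regular solutions}\label{defs}
Throughout, $Q=(0,T]\times\Omega$. Compact subsets of $Q$ may meet $\{t=T\}$.

\begin{definition}
A mild solution is a function $u\in C([0,T];L^1(\Omega))$ with $f(u)\in L^1(Q)$ and
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds,\qquad0\le t\le T.
\]
It is regular if moreover $u\in C^{1,2}(Q)\cap C((0,T]\times\overline\Omega)$.
\end{definition}

In \cite{IRT}, a solution is called $\exp L^2$-classical if it is classical, locally bounded and continuous in $\exp L^2$ for $t>0$, and $u(t)-e^{t\Delta}u_0\to0$ in $\exp L^2$ as $t\to0$. A mild solution in $M_{T,\lambda}$ solves the equation in distributions and tends to $u_0$ weakly$^*$ in $\exp L^2$. It is therefore a weak solution in the sense of \cite{IRT}.

By the {\it Picard iterates} of a datum we mean the iterates of the right-hand side of the integral equation, starting from the free evolution. For the model and a non-negative datum they form a non-decreasing sequence.

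\section{Construction of stationary building blocks}

\begin{proposition}\label{block}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $H:[0,\infty)\to[0,\infty)$ be locally Lipschitz, non-decreasing and zero near $0$, with $\limsup_{y\to\infty}y^{-1}\log H(y)=\infty$. For all $D,\eta>0$ there are $d\in(0,\eta)$ and $0\le W\in C_c^\infty(B_d)$ such that
\[
-\Delta W\ge H(W)-D,\qquad\int H(W)\,dx\ge\theta Dd^2,\qquad\int W^2dx\le\eta d^2 .
\]
\end{proposition}

We begin with a radial construction by shooting. In this section differential inequalities hold in the sense of distributions, and $\kappa=10^{-5}$.

\begin{lemma}\label{radial}
Let $G\ge120$ and let $h$ be locally Lipschitz and non-decreasing, with
\[
h=0\ \text{ on }[0,1],\qquad h(G)\ge e^{3G},\qquad h(z)\le e^{1000z}\ \text{ for }0\le z\le\tfrac{31}{30}G .
\]
Then there is a Lipschitz function $Z$ on $\R^2$ such that
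\[
0\le Z\le\big(\log\tfrac1{|x|}\big)_+,\qquad-\Delta Z\ge h(Z)-2\cdot\one_{B_1},\qquad\int h(Z)\,dx\ge\kappa .
\]
\end{lemma}

\pf{Proof} For $k\in[0,\infty]$ let $p_k(s)=1-e^{-2s}$ if $s<k$, and $p_k(s)=\kappa(1-e^{-2s})$ if $s\ge k$. Solve
\[
z'=p_k-\min\{E,\kappa/4\},\qquad E'=e^{-2s}h(z),\qquad z(0)=E(0)=0 .
\]
Since $z'\le1$, we have $z\le s$. Thus $E=0$ and $z'\ge0$ on $[0,1]$, while $z'\ge\kappa/2$ on $[1,\infty)$. The solution is global and depends continuously on $k$, locally uniformly in $s$. Let $\tau=\tau(k)$ be the point where $z=\frac{61}{60}G$. Then $\tau$ and $\mathcal E(k):=E(\tau(k))$ are continuous in $k$.

If $k=0$, then $z\le\kappa s$. So $h(z)=0$ for $s\le1/\kappa$, and $h(z)\le e^s$ for $s\le\tau$. Hence $\mathcal E(0)\le e^{-1/\kappa}<\kappa/4$.

If $k=\infty$, then $z'\ge3/4$ on $[1,\infty)$. So $z$ reaches $G+1$ at a point $k_1\le1+\frac43(G+1)$, and $z\ge G$ on $[k_1-1,k_1]$. The solution with $k=k_1$ is the same on $[0,k_1]$. Hence $\mathcal E(k_1)\ge e^{3G-2k_1}\ge1$.

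Fix $k\in(0,k_1)$ with $\mathcal E(k)=\kappa/4$. On $(0,\tau)$ we have $z'=p_k-E$. Since $p_k$ jumps downwards,
\begin{equation}\label{zz}
-e^{2s}z''\ge h(z)-2 .
\end{equation}
Moreover $z(k)\le G+1$ and $z'\le\kappa$ beyond $k$, so $\tau\ge G/(120\kappa)\ge800G$. For $s\ge\tau$ we redefine $z$ by $z'(s)=z'(\tau)e^{-2(s-\tau)}$. There $z\le\frac{31}{30}G$ and
\[
-e^{2s}z''=2z'(\tau)e^{2\tau}\ge\kappa e^{1600G}\ge h(z).
\]
So \eqref{zz} holds on $(0,\infty)$.

Put $Z(x)=z(\log\frac1{|x|})$ in $B_1$ and $Z=0$ outside. Then $\Delta Z=e^{2s}z''$ in $B_1\setminus\{0\}$. Near the origin $Z$ is a quadratic polynomial, and $z(0)=z'(0)=0$. Hence $\Delta Z$ has no mass at the origin or on $\partial B_1$. Finally $\int h(Z)\,dx\ge2\pi E(\tau)\ge\kappa$.\qed

\pf{Proof of Proposition \ref{block}}
It suffices to find a Lipschitz $W$ vanishing outside $B_d$. Indeed, take one for $D/2$, mollify it and double $d$; by uniform convergence this changes $\theta$ only by an absolute factor. Replacing $H$ by $2H/D$ and dilating $x$, we may also assume $D=2$.

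\smallskip\noindent{\it Choice of the height.} We use a growth argument of Borel type. Let $w_n$ be the least $y>0$ with $H(y)\ge\exp(8^ny)$. The sequence $w_n$ increases strictly to $\infty$. Put $\delta_n=w_{n+1}-w_n$. Since $\sum\delta_n=\infty$, the sequence $2^n\delta_n$ is unbounded. So for infinitely many $n$
\[
2^n\delta_n\ge\max\{1,2^{n-1}\delta_{n-1}\}.
\]
Take such an $n$, as large as needed below, and write $\sigma=8^n$, $w=w_n$, $\delta=\delta_n$. Then $\sigma\delta\ge4^n$ and $w_{n-1}\ge w-2\delta$, so
\begin{equation}\label{HH}
\begin{gathered}
H(y)\le e^{\sigma y/8}\quad(0\le y\le w-2\delta),\qquad H(w)=e^{\sigma w},\\
H(y)\le e^{8\sigma y}\quad(0\le y\le w+\delta).
\end{gathered}
\end{equation}

\noindent{\it Case 1: $\delta\ge w/30$.} Put $a=3/\sigma$, $d=\sqrt a$, $G=w/a$ and $h(z)=H(az)$. By \eqref{HH}, Lemma \ref{radial} applies for large $n$. The function $W(x)=aZ(x/d)$ satisfies $-\Delta W\ge H(W)-2$, $\int H(W)\ge\kappa d^2$ and $\int W^2\le Ca^2d^2$. As $a\to0$, this case is complete.

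\smallskip\noindent{\it Case 2: $\delta<w/30$.} We climb to the height $w-7\delta$ with an explicit function, and place many smaller radial functions on top of it.

Put $a=8/\sigma$ and $d=\sqrt a$, so that $a<\delta$ for large $n$. Define $r$, $P$ and $b$ by
\[
r^{-2}=e^{\sigma(w-7\delta)/2},\qquad P=r^{-2}/8,\qquad b=w-5\delta .
\]
For large $n$, \eqref{HH} gives
\begin{equation}\label{PP}
H(b+3\delta)\le e^{\sigma w/8}\le P\le e^{\sigma w/2}.
\end{equation}
With $\varrho=|x|/d$, set $V=0$ for $\varrho\ge1$, and for $\varrho<1$
\[
V=\frac a2\big(l(\varrho)-\varrho+\varrho^2\big),\qquad
l(\varrho)=\begin{cases}\log\frac1\varrho,&\varrho\ge r,\\[2pt] \log\frac1r+\frac12(1-\varrho^2/r^2),&\varrho\le r.\end{cases}
\]
The function $V$ is radially non-increasing, and its gradient vanishes on $\partial B_d$. In $B_d$ we have $0\le V\le\frac a2\log\frac1\varrho$ and
\[
-\Delta V=\frac1{2\varrho}-2+8P\,\one_{B_{rd}}.
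\]
In $B_{rd}$ we have $|V-(w-7\delta)|\le a$, so
\begin{equation}\label{gap}
\delta<b-V<3\delta\quad\text{in }B_{rd}.
\end{equation}
In particular $V\le w-2\delta$ everywhere. By \eqref{HH}, $H(V)\le e^{V/a}\le\varrho^{-1/2}\le1/(2\varrho)$ for $\varrho\le1/4$. For $\varrho\ge1/4$ we have $V\le a$, and so $H(V)=0$. Therefore
\begin{equation}\label{VV}
-\Delta V\ge H(V)-2+8P\,\one_{B_{rd}}\quad\text{in }\R^2 .
\end{equation}

Let $\psi$ be $0$ on $[0,\frac12]$, $1$ on $[1,\infty)$ and linear in between. Define
\[
K(y)=\psi(y/\delta)\big(2P+H(b+y)\big),\qquad G=\frac{\sigma w}6,\qquad a_1=\frac{5\delta}G,\qquad h(z)=\frac{K(a_1z)}P .
\]
Then $h=0$ on $[0,G/10]$. By \eqref{HH} and \eqref{PP}, $h(G)\ge H(w)/P\ge e^{3G}$, and for $G/10\le z\le6G/5$
\[
h(z)\le2+e^{16\sigma w}/P\le e^{96G}\le e^{1000z}.
\]
So Lemma \ref{radial} applies. With $d_1^2=a_1/P$, the function $U(x)=a_1Z(x/d_1)$ satisfies
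\begin{equation}\label{UU}
-\Delta U\ge K(U)-2P\,\one_{B_{d_1}},\qquad\int K(U)\ge\kappa a_1,\qquad|\{U>\delta/2\}|\le\pi d_1^2e^{-G/5}.
\end{equation}
We have $(rd/d_1)^2=1/(\sigma a_1)=w/(30\delta)>1$. Take a maximal family of disjoint discs $B^j=B_{d_1}(x_j)\subset B_{rd}$, $1\le j\le m$. The discs $B_{3d_1}(x_j)$ cover $B_{rd}$, so $m\ge1/(9\sigma a_1)$. Put $U_j=U(\cdot-x_j)$ and $\widehat W=V+2\sum_jU_j$, and define
\[
W=\min\{\widehat W,\,b+U_j\}\ \text{ in }B^j,\qquad W=V\ \text{ elsewhere}.
\]

We check the differential inequality. By \eqref{PP}, $H(b+y)\le P+K(y)$ for all $y\ge0$. So $H(W)\le P+K(U_j)$ in $B^j$. With \eqref{VV} and \eqref{UU} this gives $-\Delta\widehat W\ge H(W)-2$ in $\R^2$. In the open set $\{U_j>\delta\}$ we also have
\[
-\Delta(b+U_j)\ge H(b+U_j)\ge H(W).
\]
The minimum of two supersolutions of one Poisson equation is a supersolution. Hence $-\Delta W\ge H(W)-2$ in each set $\{U_j>\delta\}$. By \eqref{gap}, $W=\widehat W$ near every other point. So $W$ is Lipschitz and the inequality holds in $\R^2$.

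It remains to estimate the integrals. By \eqref{gap}, $W=b+U_j$ where $U_j\ge3\delta$. By \eqref{PP}, $K(U_j)\le3P$ where $U_j\le3\delta$. Thus $H(W)\ge K(U_j)-3P\,\one_{\{U_j>\delta/2\}}$ in $B^j$. For large $n$, \eqref{UU} yields
\[
\int H(W)\ge ma_1\big(\kappa-3\pi e^{-G/5}\big)\ge\frac{\kappa}{18\sigma}=\frac{\kappa}{144}\,d^2 .
\]
Finally $\int W^2\le\int\widehat W^2\le C(a^2d^2+a_1^2md_1^2)\le C\sigma^{-2}d^2$.\qed

\section{Uniqueness results}

\pf{Proof of Theorem \ref{T1}.1)}
Since $u$ is bounded below and (f2) fails, $|f(u)|\le Ce^{K|u|}$ for some $C,K>0$. Fix $\eta>0$ with $2eK\eta<1$. The set $\{f(u(t))\}$ is compact in $L^1$, hence uniformly integrable. So for some $k$ the function $g=(|f(u)|-k)_+$ has $\sup_t\|g(t)\|_{L^1}\le\eta$. Then
\[
|u|\le\|u_0\|_{L^\infty}+kT+w,\qquad w(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds .
\]
By \eqref{LpLq}, $\|w(t)\|_{L^p}\le\eta pT^{1/p}$. Hence
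\[
\int_\Omega e^{2Kw(t)}dx\le|\Omega|+T\sum_{p\ge1}\frac{(2K\eta p)^p}{p!}<\infty .
\]
So $f(u)$ is bounded in $L^2$, and $u$ is bounded by \eqref{LpLq}. Two bounded solutions coincide by Gronwall's lemma.\qed

\begin{lemma}\label{uniq}
For the model and $\lambda<1$, each datum has at most one mild solution in $M_{T,\lambda}$.
\end{lemma}
\pf{Proof} Fix $1<p<\lambda^{-2}$. Then $|f'(s)|^p\le C(1+f(s/\lambda))$. For $u,v\in M_{T,\lambda}$, convexity and H\"older's inequality give $\|f(u)-f(v)\|_{L^1}\le C\|u-v\|_{L^{p'}}$, and the last norm is bounded in time. If both are solutions, \eqref{LpLq} gives
\[
\|(u-v)(t)\|_{L^{p'}}\le C\int_0^t(t-s)^{-1/p}\|(u-v)(s)\|_{L^{p'}}\,ds ,
\]
and therefore $u=v$.\qed

\section{Existence and non-uniqueness results}

\subsection{From supersolutions to solutions}
Assume (f1) and (f2). The {\it defect} of $v\in C^{1,2}(Q)$ is
\[
R[v]=\partial_tv-\Delta v-f(v).
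\]
Let $\mathcal S$ be the set of those $v$ for which $R[v]$ is positive in $Q$ and extends continuously by zero to the parabolic boundary. We first perturb $v$ in a single box.

\begin{lemma}\label{box}
Let $I$ be a bounded open interval, $I'\subset I$ a compact interval and $S$ an open rectangle. Assume that $\Sigma=(I\cap(0,T])\times S$ has compact closure in $Q$. Let $v\in C^{1,2}(Q)$ satisfy $R[v]\ge6D>0$ in $\Sigma$. For every $\ve>0$ there is $u\in C^{1,2}(Q)$, with $u\ge v$ and $u=v$ outside a compact subset of $I\times S$, such that:
\begin{itemize}
\item[\rm a)] $R[u]\ge D$ in $\Sigma$;
\item[\rm b)] $\|u-v\|_X+\|\partial_t(u-v)\|_X+\|(f(u)-f(v))_-\|_X\le\ve$;
\item[\rm c)] for $t\in I'\cap(0,T]$ we have $\int_S(f(u)-f(v))_+\,dx\ge\theta D|S|/40$ and $\sup_Su(t)>1/\ve$.
\end{itemize}
\end{lemma}

\pf{Proof} {\it Step 1: an inequality for $f$.} The function $f$ increases to $\infty$ on $[s_0,\infty)$. So we can fix $M\ge s_0$ such that $|v|\le M-2$ in $\Sigma$ and $|f|\le f(M)$ on $[\inf_\Sigma v,M]$. Let $L$ be the Lipschitz constant of $f$ on $[-M,2M]$. At each point of $\Sigma$,
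\begin{equation}\label{lower}
f(y)-f(v)\ge-L(y-v)\quad\text{for }y\ge v .
\end{equation}
We claim that if $w\ge0$, $0\le\chi\le1$ and $v\le y\le\min\{v+2\chi w,M+w\}$, then
\begin{equation}\label{upper}
f(y)-f(v)\le2L\chi w+8\chi f(M+w)\one_{\{w\ge1\}} .
\end{equation}
If $2\chi w\le M$, this is the Lipschitz bound. Otherwise $w\ge1$, and $y_1=M+\min\{2\chi,1\}w$ satisfies $y\le y_1\le\min\{4\chi w,M+w\}$. By (f1),
\[
f(y)-f(v)\le2f(y_1)\le\frac{2y_1}{M+w}f(M+w)\le8\chi f(M+w).
\]

{\it Step 2: the perturbation.} Take $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$ and $\zeta=1$ on $I'$, and let $\chi=\zeta^2$. By Young's inequality there is $K>0$ such that, for all $w\ge0$,
\begin{equation}\label{young}
2|\chi'|w+2L\chi w\le D+2\chi Kw^2\le3D+2\chi(Kw^2-D)_+ .
\end{equation}
With $\psi$ as in Section 4, apply Proposition \ref{block} to
\[
H(w)=(Kw^2-D)_++\psi(w)\big(4f(M+w)+2D\big)
\]
and a small $\eta$. Below, constants $C$ do not depend on $\eta$. For small $\eta$ the rectangle $S$ contains at least $|S|/(8d^2)$ disjoint discs of radius $d$. Placing one block in each, we obtain $0\le W\in C_c^\infty(S)$ with
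\begin{equation}\label{WW}
-\Delta W\ge H(W)-D,\qquad\int H(W)\ge\frac{\theta D|S|}8,\qquad\int W^2\le\eta|S| .
\end{equation}
Let $\Pi$ be smooth and convex, with $\Pi(s)=s_+$ for $|s|\ge1$. In $\Sigma$ define
\[
A=v+2\chi(t)W(x),\qquad B=M+W(x),\qquad u=A-\Pi(A-B).
\]
Thus $u$ is a smoothed minimum of $A$ and $B$. It is non-decreasing in both, and so $v\le u\le\min\{A,B\}$. Since $A-B\le W-2$, the factor $\Pi'(A-B)$ vanishes where $W\le1$. Also $u=v$ where $\chi W=0$, so we may extend $u$ by $v$.

{\it Step 3: proof of a).} By \eqref{WW}, \eqref{upper} with $y=u$, and \eqref{young},
\[
\begin{aligned}
(\partial_t-\Delta)A-f(u)&\ge R[v]-2|\chi'|W+2\chi H(W)-2D-\big(f(u)-f(v)\big)\\
&\ge R[v]-5D\ge D .
\end{aligned}
\]
Where $W\ge1$ we have $(\partial_t-\Delta)B\ge f(M+W)+D\ge f(u)+D$. Now a) follows from $0\le\Pi'\le1$, $\Pi''\ge0$ and
\[
(\partial_t-\Delta)u=(1-\Pi')(\partial_t-\Delta)A+\Pi'\,(\partial_t-\Delta)B+\Pi''\,|\nabla(A-B)|^2 .
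\]

{\it Step 4: proof of b) and c).} We have $0\le u-v\le2W$ and
\[
|\partial_t(u-v)|=|2(1-\Pi')\chi'W-\Pi'\partial_tv|\le CW .
\]
Together with \eqref{lower} and $\int W\le\sqrt\eta\,|S|$, this gives b) for small $\eta$.

For $t\in I'$ we have $u=M+W$ wherever $W\ge2M$. Hence $H(W)\le4(f(u)-f(v))_++CW^2$ in $S$, and \eqref{WW} gives the integral bound in c). Finally $H(w)/w^2$ is bounded on bounded sets, so \eqref{WW} forces $\max W\to\infty$ as $\eta\to0$. This proves the last assertion.\qed

\begin{lemma}\label{step}
Let $v\in\mathcal S$ and $\ve>0$. There is $u\in\mathcal S$ such that $u-v$ is non-negative with compact support in $Q$, $\|u-v\|_X\le\ve$, and at every time $t\in(0,T]$
\begin{align}
\|f(u)-f(v)\|_{L^1}&\le\|R[v]\|_{L^1}-\|R[u]\|_{L^1}+\ve,\label{s1}\\
\|R[u]\|_{L^1}&\le(1-\theta/480)\|R[v]\|_{L^1}+\ve .\label{s2}
\end{align}
Moreover, for $t\in[\ve,T]$, $u(t)$ exceeds $1/\ve$ somewhere in each disc of radius $\ve$ contained in $\Omega$.
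\end{lemma}

\pf{Proof} Take a square grid of mesh $\ell<\ve/2$. Split each square $q$ with $\overline q\subset\Omega$ into open halves $q^0$ and $q^1$. For integers $k\ge2$ with $(k-1)\ell<T$ let
\[
I_k=((k-1)\ell,(k+1)\ell),\qquad I_k'=[(k-\tfrac12)\ell,(k+\tfrac12)\ell].
\]
Consider the boxes $I_k\times S$, where $S=q^0$ for even $k$ and $S=q^1$ for odd $k$. They are pairwise disjoint, and the intervals $I'_k$ cover $[2\ell,T]$. For each box let $6D>0$ be the infimum of $R[v]$ on its part in $Q$. Since $R[v]$ is uniformly continuous and vanishes on the parabolic boundary, for small $\ell$
\[
\sum_{\text{boxes with }t\in I_k'}6D|S|\ge\tfrac12\|R[v](t)\|_{L^1}-\ve\qquad\text{for all }t\in(0,T].
\]
Apply Lemma \ref{box} in every box, with tolerances whose sum is at most $\ve/4$. The resulting $u$ lies in $\mathcal S$ and has the last property in the statement. It also satisfies
\[
\|f(u)-f(v)\|_{L^1}\ge\frac\theta{480}\|R[v]\|_{L^1}-\frac\ve2 .
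\]
Both defects are positive and $\int_\Omega\Delta(u-v)\,dx=0$. Therefore
\[
\begin{aligned}
\|R[u]\|_{L^1}&=\|R[v]\|_{L^1}+\int_\Omega\partial_t(u-v)\,dx-\int_\Omega\big(f(u)-f(v)\big)dx\\
&\le\|R[v]\|_{L^1}-\|f(u)-f(v)\|_{L^1}+\frac\ve2 .
\end{aligned}
\]
These two estimates give \eqref{s1} and \eqref{s2}.\qed

\begin{proposition}\label{hprinc}
Let $v\in\mathcal S$ and $\ve>0$. There is $u\ge v$ with property {\rm(ii)} of Theorem \ref{T1} such that $u-v$ and $f(u)-f(v)$ belong to $X$,
\[
\|u-v\|_X\le\ve,\qquad\|f(u)-f(v)\|_X\le\|R[v]\|_X+\ve,
\]
and
\begin{equation}\label{duh}
(u-v)(t)=\int_0^te^{(t-s)\Delta}\big(f(u)-f(v)-R[v]\big)(s)\,ds .
\end{equation}
\end{proposition}

\pf{Proof} Let $v_0=v$, and obtain $v_{n+1}$ from $v_n$ by Lemma \ref{step} with tolerance $2^{-n-1}\ve$. The sequence increases to a function $u$, and $v_n-v\to u-v$ in $X$, with $\|u-v\|_X\le\ve$. By \eqref{s2}, $\|R[v_n]\|_X\to0$. Summing \eqref{s1} at each fixed time gives
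\[
\|f(v_n)-f(v_m)\|_X\le\|R[v_m]\|_X+2^{-m}\ve\qquad(n>m).
\]
So $f(v_n)-f(v)$ converges in $X$. Its limit is $f(u)-f(v)$, because $v_n(t)\to u(t)<\infty$ a.e.\ for each $t$. The case $m=0$ gives the stated bound. Since $v_n-v$ has compact support in $Q$,
\[
(v_n-v)(t)=\int_0^te^{(t-s)\Delta}\big(f(v_n)-f(v)+R[v_n]-R[v]\big)(s)\,ds ,
\]
and \eqref{duh} follows in the limit. Property (ii) follows from $u\ge v_n$, the continuity of $v_n$ and the last assertion of Lemma \ref{step}.\qed

\pf{Proof of Theorem \ref{T1}.2)}
Let $\phi$ be the first Dirichlet eigenfunction, with $0<\phi\le1$ and eigenvalue $\lambda_1$. Choose a continuous non-increasing function $L(t)\ge1/t$ on $(0,T]$ which bounds the Lipschitz constant of $f$ on $\{|s|\le1+\sup_{[t,T]\times\Omega}|\uu|\}$. For $0<\eta<1/T$ put
\[
b(t)=\eta\exp\Big(-2\int_t^TL\Big),\qquad a(t)=\int_0^tb,\qquad v=\uu+a(t)\phi(x).
\]
Then $a\le1$, $b(0+)=0$ and $b(t)=\int_0^t2Lb\ge2L(t)a(t)$. So $|f(v)-f(\uu)|\le b\phi/2$. From $R[v]=(b+\lambda_1a)\phi-(f(v)-f(\uu))$ we get
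\[
\tfrac12b\phi\le R[v]\le(2+\lambda_1T)\,b\phi .
\]
Thus $v\in\mathcal S$, and $v-\uu$, $f(v)-f(\uu)$ and $R[v]$ are $O(\eta)$ in $X$. Moreover
\[
(v-\uu)(t)=\int_0^te^{(t-s)\Delta}\big(R[v]+f(v)-f(\uu)\big)(s)\,ds .
\]
Take $u$ from Proposition \ref{hprinc} with tolerance $\ve/2$. Adding the last identity, \eqref{duh} and the integral equation of $\uu$ shows that $u$ is a mild solution with datum $u_0$. It satisfies (ii), and (i) holds for small $\eta$. Since $u\ge v>\uu$ in $Q$ and $\ve$ is arbitrary, there are infinitely many solutions.\qed

\subsection{The model problem}\label{exist}

\pf{Proof of Theorem \ref{T2}.1)}
{\it Step 1: a supersolution on $\R^2$.} Choose $\xi$ and $\eta>0$ such that $e^{-\eta}\Lambda_\xi$ exceeds the upper limit in \eqref{sub}. Let $\omega$ be as in Lemma \ref{ss}. For small $r_0$ we have
\[
u_0^\sharp(x)\le\Phi\big(\omega(0+,x)-\eta\big),\qquad\omega(t,x)-\eta\ge w_\beta\qquad(|x|\le2r_0,\ 0<t\le r_0^2).
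\]
In particular $u_0\in\exp L^2$, by \eqref{Phi}. Take $\zeta\in C_c^\infty(B_{2r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_0}$. Put
\[
\overline w=\zeta\omega+(1-\zeta)\log(\Lambda_\xi/r_0^2)-\eta+Kt,\qquad0<t\le T:=\min\{r_0^2,\eta/K\}.
\]
In $B_{r_0}$ we have $(\partial_t-\Delta)\overline w=e^\omega+K\ge e^{\overline w}$. Outside $B_{r_0}$, Lemma \ref{ss} bounds $e^{\overline w}$ and $|(\partial_t-\Delta)\overline w-K|$ independently of $K$. So for large $K$ we have $(\partial_t-\Delta)\overline w\ge e^{\overline w}$ everywhere.

Let $\overline u=\Phi(\overline w)$. Since $\overline w\ge w_\beta$, concavity gives $(\partial_t-\Delta)\overline u\ge\Phi'(\overline w)e^{\overline w}=f(\overline u)$. Since $u_0^\sharp$ is radially non-increasing, $\overline u(0+,\cdot)\ge u_0^\sharp$. Duhamel's formula on $[\tau,t]$ and Fatou's lemma as $\tau\to0$ yield
\[
\overline u(t)\ge\Gamma_t*u_0^\sharp+\int_0^t\Gamma_{t-s}*f(\overline u(s))\,ds .
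\]
Let $J(t)$ be the supremum in $x$ of the last integral. As $\Phi'(\infty)=0$, for every $\ve>0$ we have $f(\overline u(s,x))\le\ve(s+|x|^2)^{-1}+C_\ve$. The $L^2$ norm of $(s+|x|^2)^{-1}$ is $\sqrt{\pi/s}$, so
\[
J(t)\le C\ve\int_0^t(t-s)^{-1/2}s^{-1/2}ds+C_\ve t=C\pi\ve+C_\ve t .
\]
Hence $J$ is bounded and $J(t)\to0$ as $t\to0$.

{\it Step 2: comparison.} Let $U_k$ be the Picard iterates of $u_0^\sharp$ on $\R^2$. They are radially non-increasing and bounded by $\overline u$. Let $y_k$ be the Picard iterates of $|u_0|$ on $B_\rho$, and $y=\lim y_k$. By Lemma \ref{rearr} and induction, $y_k(t)\prec U_k(t)$ and $f(y_k(t))\prec f(U_k(t))$, and the Duhamel terms are related in the same way. Therefore $f(y)\in L^1(Q)$ and
\[
y(t)-e^{t\Delta}|u_0|=\int_0^te^{(t-s)\Delta}f(y(s))\,ds\le J(t).
\]
Let $u_{0,n}$ be $u_0$ truncated at $\pm n$. The classical solution with datum $|u_{0,n}|$ is the limit of its Picard iterates. So it lies below $y$ and exists up to time $T$. By comparison, the classical solution $u_n$ with datum $u_{0,n}$ satisfies $|u_n|\le y$, and hence $0\le f(u_n)\le f(y)$.

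The function $y$ is bounded away from $t=0$. By parabolic estimates and dominated convergence, a subsequence of $u_n$ converges to a regular solution $\uu$. It satisfies $0\le\uu(t)-e^{t\Delta}u_0\le J(t)$.\qed

\pf{Proof of Theorem \ref{T2}.2)}
Fix $\lambda'$ with $\|u_0\|_{L^f_\gamma}<\lambda'<\lambda$. By part 1) and Lemma \ref{known}.a), $\uu\in M_{T,\lambda'}$ for small $T$. If $\lambda<1$, Lemma \ref{uniq} concludes the proof.

Let $\lambda\ge1$. Since $f$ is even and convex with $f(0)=0$, we have
\[
\int_{B_\rho}f(\uu(t)/\lambda)\,dx\le\frac{\lambda'}\lambda\gamma,\qquad|f(s_1/\lambda)-f(s_2/\lambda)|\le|f(s_1)-f(s_2)| .
\]
So every solution given by Theorem \ref{T1}.2) with $\ve\le(1-\lambda'/\lambda)\gamma$ belongs to $M_{T,\lambda}$.\qed

\section{Non-existence result}

We show that a solution, rescaled at its singular point, produces a solution of \eqref{ode}.

\begin{proposition}\label{nec}
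Let $f$ be the model and $\Lambda>0$. Let $u_0\ge0$ satisfy $|x|^2/F(u_0(x))\ge\Lambda$ near the origin. If some $u\ge0$, finite a.e., satisfies \eqref{ineq}, then $\Lambda\le4$ and $\Lambda\le\Lambda^*$.
\end{proposition}

\pf{Proof} {\it Step 1: rescaling.} Let $u^k$ be the Picard iterates of $u_0$. Their limit is at most $u$ a.e.\ and solves the integral equation, also when restarted at a positive time. Applying Lemma \ref{known}.b) from the times $0$ and $\ell^2$, we get for small $\ell$
\begin{equation}\label{apriori}
e^{\ell^2\Delta}u_0\le F^{-1}(\ell^2),\qquad e^{\ell^2\Delta}u^{k+1}(\ell^2)\le F^{-1}(\ell^2).
\end{equation}
By lower semicontinuity these bounds hold at every point. Put
\[
m=\log\ell^{-2},\qquad a=\Phi(m)=F^{-1}(\ell^2),\qquad b=\Phi'(m)=\ell^2f(a),
\]
\[
w_\ell^k(t,x)=\frac{u^k(\ell^2t,\ell x)-a}b,\qquad f_\ell(w)=\frac{f(a+bw)}{f(a)} .
\]
As $\ell\to0$ we have $a\to\infty$ and $2ab\to1$. So $f_\ell$, which is non-decreasing on $[-a/b,\infty)$, converges pointwise to $e^w$. The Dirichlet heat kernel $G_\ell$ of $B_{\rho/\ell}$ increases to the Gauss kernel, and
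\begin{equation}\label{resc}
w^{k+1}_\ell(t,x)=w_\ell^0(t,x)+\int_0^t\!\!\int G_\ell(t-s,x,y)f_\ell\big(w_\ell^k(s,y)\big)\,dy\,ds .
\end{equation}

{\it Step 2: passage to the limit.} Let $j(y)=\log(\Lambda/|y|^2)$ and define, with values in $(-\infty,\infty]$,
\[
w^0(t)=\Gamma_t*j,\qquad w^{k+1}(t)=w^0(t)+\int_0^t\Gamma_{t-s}*e^{w^k(s)}ds .
\]
We claim that $\liminf_{\ell\to0}w_\ell^k\ge w^k$ pointwise. Fix $(t,x)$. Since $u_0\ge0$ and $\ell a\to0$, for small $\ell$
\[
w_\ell^0(t,x)\ge\int_{B_a}G_\ell(t,x,y)\,\frac{\Phi(m+j(y))-\Phi(m)}{\Phi'(m)}\,dy-\frac ab\Big(1-\int_{B_a}G_\ell(t,x,y)\,dy\Big).
\]
The last bracket is at most the probability that Brownian motion started at $x$ leaves $B_a$ before time $t$. This is $O(e^{-ca^2})$, while $a/b\sim2a^2$, so the last term tends to $0$. In $B_a$ we have $j\ge-C\log m$. By \eqref{Phi}, the difference quotient is therefore at least $-2|j(y)|$ there, and it tends to $j(y)$. Fatou's lemma proves the claim for $k=0$. The general case follows by induction from \eqref{resc} and Fatou's lemma.

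By Jensen's inequality,
\begin{equation}\label{jensen}
w^0(t,x)\ge\log\frac{\Lambda}{|x|^2+4t}.
\end{equation}
The first bound in \eqref{apriori} says $w_\ell^0(1,0)\le0$. Hence $\Lambda\le4$. The second says
\[
w_\ell^0(2,0)+\int_0^1\!\!\int G_\ell(2-s,0,y)f_\ell\big(w^k_\ell(s,y)\big)\,dy\,ds\le0 .
\]
Let $\ell\to0$ and then $k\to\infty$. The increasing limit $w=\lim w^k$ satisfies
\begin{equation}\label{finite}
\int_0^1\!\!\int\Gamma_{2-s}(y)\,e^{w(s,y)}\,dy\,ds\le-w^0(2,0)<\infty .
\end{equation}

{\it Step 3: the profile.} Each $w^k$ is radial and invariant under $w\mapsto w(\tau^2t,\tau x)+2\log\tau$. Hence $w(t,x)=\varphi(|x|/\sqrt t)-\log t$. By \eqref{jensen} and \eqref{finite}, $\varphi$ and $e^\varphi$ are locally integrable on $\R^2$. By monotone convergence $w=w^0+\int_0^t\Gamma_{t-s}*e^{w(s)}ds$, so $\partial_tw-\Delta w=e^w$ in distributions. This means
\[
-\operatorname{div}\big(e^{|y|^2/4}\nabla\varphi\big)=e^{|y|^2/4}(1+e^\varphi)\quad\text{in }\mathcal D'(\R^2).
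\]
The right-hand side has no atom at the origin, so radial integration gives \eqref{odeint}. In particular $r\varphi'(r)\to0$ as $r\to0$, whence $e^{\varphi(r)}=O(1/r)$. Using \eqref{odeint} again, $\varphi'$ and then $\varphi$ are bounded near $0$, and $\varphi'(r)=O(r)$. Thus $\varphi=\varphi_\xi$ for some $\xi\in\R$. Finally \eqref{jensen} gives $\Lambda\le\Lambda_\xi\le\Lambda^*$.\qed

\pf{Proof of Theorem \ref{T2}.3)}
Non-negative mild solutions satisfy \eqref{ineq}, and so do non-negative $\exp L^2$-classical solutions, by Lemma \ref{known}.c). Proposition \ref{nec}, with $\Lambda$ strictly between $\Lambda^*$ and the lower limit, excludes both.\qed

For $0<\Lambda<\Lambda^*$ the datum $F^{-1}(|x|^2/\Lambda)$ has a non-negative solution by Theorem \ref{T2}.1). So Proposition \ref{nec} also shows that $\Lambda^*\le4$.

\section{Appendix}

\pf{Proof of Lemma \ref{ss}}
A contraction argument solves \eqref{odeint} with $\varphi(0)=\xi$ near $r=0$. The solution decreases, so $e^\varphi$ stays bounded and $\varphi$ is global. Write \eqref{odeint} as
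\[
-r\varphi'=2\big(1-e^{-r^2/4}\big)+e^{-r^2/4}\int_0^rse^{s^2/4}e^{\varphi(s)}ds .
\]
Dropping the last term and integrating gives $e^\varphi\le C/(1+r^2)$. The last term is then $O(r^{-2})$ as $r\to\infty$. Hence $r\varphi'$ is bounded and $(\varphi+2\log r)'=O(r^{-3})$. So $\varphi+2\log r$ has a finite limit. The assertions about $\omega$ follow by substitution.\qed

\end{document}
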